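\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,tikz-cd}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{const}[subsection]{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\ch}{\mathrm{ch}}
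\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\TC}{\mathrm{TC}}

\begin{document}
\title[Semistable $p$-adic deformation via a dilatation]{On the semistable $p$-adic deformation theorem:\\ a proof by dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binda, Lundemo, Merici and Park showed that a rational $K_0$-class on the special fiber of a proper semistable scheme lifts to continuous $K$-theory exactly when its Hyodo--Kato Chern character lies in the Hodge filtration. We give a short proof, starting from the non-logarithmic Beilinson fiber square. The trace map is identified with the Chern character by means of one dilatation of a Grassmann bundle. No logarithmic trace methods, no motivic homotopy theory, and no reduction to the smooth case are needed. We also obtain their fiber square for log rings from a finiteness argument, without regularity hypotheses.
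\end{abstract}
\maketitle

\section{Introduction}

Fix a complete discrete valuation ring $\cO_K$ whose fraction field $K$ has characteristic $0$ and whose residue field $k$ is perfect of characteristic $p$. For a proper $\cO_K$-scheme $X$, the $p$-adic deformation problem asks which classes in $K_0(X_k;\Q)$ come from the continuous $K$-theory $K^\cts(X)=\lim_n K(X/p^n)$. When $X$ is smooth, they are the classes whose crystalline Chern character lies in the Hodge filtration. Bloch--Esnault--Kerz \cite{BEK} proved this under additional hypotheses. Antieau--Mathew--Morrow--Nikolaus \cite[Theorem D]{AMMN}, building on Beilinson \cite{Bei}, proved it in general. Their tool is the \emph{Beilinson fiber square}
\begin{equation}\label{eq:affine}
\begin{tikzcd}
K(R;\Q_p)\ar[r]\ar[d]& K(R/p;\Q_p)\ar[d]\\
\HC^-(R;\Q_p)\ar[r]& \HP(R;\Q_p),
\end{tikzcd}
\end{equation}
which is cartesian if the commutative ring $R$ is Henselian along $(p)$.

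Binda--Lundemo--Merici--Park \cite{BLMP} extended both the square and the lifting criterion to semistable reduction. The purpose of this note is to give simpler proofs of these two results.

\subsection{The square for log rings}
Write $\cO_K^\sharp$ for the log ring $(\cO_K,\cO_K-\{0\})$. The first result involves Rognes' log Hochschild homology \cite{Rog}.

\begin{thmalpha}[See Theorem \ref{thm:logsquare}]\label{thm:A}
Let $(R,P)$ be an $\cO_K^\sharp$-algebra whose associated log scheme is fine and vertical over $\cO_K^\sharp$, and suppose that $R$ is Henselian along $(p)$. There is a natural cartesian square of spectra
\[
\begin{tikzcd}
K(R;\Q_p)\ar[r]\ar[d]& K(R/p;\Q_p)\ar[d]\\
\HC^-((R,P)/\cO_K^\sharp;\Q_p)\ar[r]& \HP((R,P)/\cO_K^\sharp;\Q_p).
\end{tikzcd}
\]
\end{thmalpha}

In \cite{BLMP} the log ring is also required to be regular and log regular. The proof there passes through the fiber square for logarithmic $\TC$ of \cite{BLMP2}, and it uses residue sequences to show that the log structure does not change $\HC(-;\Q_p)$. We deduce this last fact from finite generation of Hochschild homology on a chart, and then apply it directly to \eqref{eq:affine}.

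\subsection{The lifting criterion}
The main result is the following \cite[Theorem 5.3]{BLMP}. It extends Yamashita's theorem on line bundles \cite{Yam}. We write $\rho_\pi$ for the Hyodo--Kato map attached to a uniformizer $\pi$.

\begin{thmalpha}[See Theorem \ref{thm:main}]\label{thm:B}
Let $X$ be a proper semistable $\cO_K$-scheme and let $x\in K_0(X_k;\Q)$. Then $x$ lifts to $K_0^\cts(X;\Q)$ if and only if
\[
\rho_\pi(\ch_\HK(x))\in\bigoplus_{i\ge0}\Fil^{\ge i}H^{2i}_\dR(X_K/K).
\]
\end{thmalpha}

We do not assume that $X$ is projective, and there is no condition on $p$ or on the ramification of $K$. We also recover the accompanying cartesian square of spectra (Theorem \ref{thm:square}).

The proof in \cite{BLMP} starts from Theorem \ref{thm:A} and splits the logarithmic Hochschild--Kostant--Rosenberg (HKR) filtration by Adams operations. It constructs Chern classes in logarithmic motivic homotopy theory. It then compares them with the trace by passing to $\mathrm{BGL}_n$, where the comparison theorem of the smooth case \cite[Proposition 4.12]{AMMN} is invoked.

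Our proof uses none of these steps, not even Theorem \ref{thm:A}. The classical HKR formula turns the non-logarithmic Beilinson square into a square of de Rham complexes, and so gives a trace $\tr_X\colon K_0(X/p)\to H^{2*}_\dR(X_K/K)$ which controls lifting. The problem is to compute it. It is the Chern character on bundles that lift to $X$, but a priori it is natural only for morphisms defined over $\cO_K$, and the classifying map of a bundle on $X/p$ is not of this kind.

We solve this with an analog of the splitting principle (Lemma \ref{lem:dil}): \emph{if a bundle on $X/p$ extends to $X/p^2$, then it lifts after pullback along a smooth morphism $X'\to X$ which has a section modulo $p$.} De Rham cohomology depends only on the reduction modulo $p$, so the section shows that this pullback loses no information. The hypothesis costs nothing, since $X/p^2$ and $X_k$ have the same rational $K$-theory. When $X$ is smooth, this also gives another proof of \cite[Theorem D]{AMMN} from the fiber square.

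\subsection{Earlier work}
The overall plan, a fiber square followed by the identification of its right-hand map, is that of \cite{AMMN} and \cite{BLMP}. In the smooth case, \cite{AMMN} obtain the missing naturality of the trace by Kan extension, and Lemma \ref{lem:dil} takes the place of that argument. The use of bounded torsion is Beilinson's, as is the observation that cyclic homology can be computed by de Rham cohomology once the generic fiber is smooth \cite[Sections 0.2 and 1.1]{Bei}. Dilatations go back to N\'eron, see \cite[Section 3.2]{BLR}; ours is a model of a closed tube in Berthelot's sense. Proposition \ref{prop:HK} is an instance of Dwork's trick, as used in \cite{BO} and \cite{HK}. We do not treat the results of \cite{BLMP} on logarithmic homotopy $K$-theory or on equal characteristic zero.

\subsection{Notation}\label{ss:notation}
Let $W=W(k)$ and let $e$ be the absolute ramification index of $K$. The coefficient $\Q_p$ means $p$-completion followed by inverting $p$. As in \cite{AMMN}, $K$-theory is connective in \eqref{eq:affine} and Theorem \ref{thm:A}. For schemes it is nonconnective. A subscript $n$ on a scheme, morphism or bundle denotes reduction modulo $p^n$.

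An $\cO_K$-scheme $Y$ is \emph{semistable} if it is separated, of finite type, and \'etale locally smooth over some $\cO_K[x_1,\dots,x_r]/(x_1\cdots x_r-\pi)$. This is the sense in which ``semistable special fiber'' is used in \cite[proof of Theorem 4.2]{BLMP}. We give $Y$ the log structure defined by $Y_k$, and write $\omega_Y^\bullet$ for its log de Rham complex over $\cO_K^\sharp$. If $Y'\to Y$ is smooth, separated and of finite type, then $Y'$ is semistable and its log structure is pulled back from $Y$.

Being regular, Noetherian and separated, $Y$ has an ample family of line bundles. Hence every coherent sheaf on $Y$ is a quotient of a vector bundle, and $K_0$ of any closed subscheme of $Y$ is the Grothendieck group of vector bundles \cite[2.1.2, 2.1.3, 3.9]{TT}.

Changing the sign convention for $c_1$ multiplies $\ch_i$ by $(-1)^i$, which does not affect Theorem \ref{thm:B}. In all cohomology theories we use the sign that matches the Chern character of cyclic homology.

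\section{The Beilinson square and vertical log structures}

We first state what we take from \cite{AMMN}, and then explain how to change the bottom row of their square.

\begin{thm}[Antieau--Mathew--Morrow--Nikolaus]\label{thm:AMMN}\leavevmode
\begin{enumerate}
\item For a commutative ring $R$ which is Henselian along $(p)$, there is a natural cartesian square \eqref{eq:affine}.
\item For a flat $\cO_K$-scheme $Y$ of finite type, there is a cartesian square
\[
\begin{tikzcd}
K^\cts(Y;\Q)\ar[r]\ar[d]& K(Y_1;\Q)\ar[d]\\
\HC^-(Y;\Q_p)\ar[r]& \HP(Y;\Q_p),
\end{tikzcd}
\]
natural in $Y$. The composite of $K(Y)\to K^\cts(Y;\Q)$ with the left vertical map is the Goodwillie--Jones trace.
\item For $Y$ as in \textup{(2)} and $n\ge1$, the map $K(Y_n;\Q)\to K(Y_k;\Q)$ is an equivalence.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem A]{AMMN}. Part (3) holds because the relative $K$-groups of these nilpotent thickenings are bounded $p$-power torsion \cite[Corollary 3.8]{AMMN}. Part (2) is the global form of (1), see \cite[Section 4]{AMMN}. Explicitly, the square with top row $\TC(Y;\Q_p)\to\TC(Y_1;\Q_p)$ is cartesian by \cite[Corollary 3.9]{AMMN} and Zariski descent. The maps $K^\cts(Y)\to K(Y_1)$ and $\TC(Y;\Z_p)\to\TC(Y_1;\Z_p)$ have the same fiber, by the torsion statement just quoted, the Dundas--Goodwillie--McCarthy theorem, and continuity \cite[Proposition 4.2]{AMMN}.

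\subsection{Isogenies}
Call a bounded below complex \emph{negligible} if each homotopy group of its $p$-completion is killed by a power of $p$. Call a map an \emph{isogeny} if its cone is negligible. Isogenies satisfy two-out-of-three and are stable under finite limits.

\begin{lem}\label{lem:isog}
Let $A$ be a connective $\Z$-algebra, and let $M$ and $N$ be connective left and right $A$-modules.
\begin{enumerate}
\item Let $a\in\pi_0A$, and assume that $a$ is an integer or that $A$ is commutative. If $a$ kills $\pi_jM$ for $j\le n$, then $a^{n+1}$ kills $\pi_n(N\otimes_AM)$.
\item The functor $N\otimes_A-$ preserves isogenies.
\item If $L\to L'$ is an $S^1$-equivariant isogeny, then the square
\[
\begin{tikzcd}[row sep=small]
L^{hS^1}\ar[r]\ar[d]&L^{tS^1}\ar[d]\\
(L')^{hS^1}\ar[r]&(L')^{tS^1}
\end{tikzcd}
\]
is cartesian with $\Q_p$-coefficients.
\end{enumerate}
\end{lem}

\begin{proof}
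For (1), replace $M$ by $\tau_{\le n}M$. The Postnikov tower then filters $N\otimes_AM$ by $n+1$ pieces $N\otimes_A\pi_jM[j]$, and $a$ is null on each of them.

For (2), let $M$ be negligible. By (1), each homotopy group of $N\otimes_AM^\wedge_p$ is killed by a power of $p$. This complex is therefore $p$-complete, so it is the $p$-completion of $N\otimes_AM$.

For (3), let $C$ be the cone of $L\to L'$. By the norm sequence, the total fiber of the square is a shift of $C_{hS^1}=\Z\otimes_{\Z[S^1]}C$. This is negligible by (2).
\end{proof}

\begin{lem}\label{lem:base}
For every $\cO_K$-algebra $R$, the map $\HH(R)\to\HH(R/\cO_K)$ is an isogeny.
\end{lem}

\begin{proof}
We have $\HH(R/\cO_K)=\HH(R)\otimes_{\HH(\cO_K)}\cO_K$, so by Lemma \ref{lem:isog}(2) we may take $R=\cO_K$. As $k$ is perfect, $\HH(k/\F_p)=k$. Thus $\HH(W)\to W$, and with it $\HH(\cO_K)\to\HH(\cO_K/W)$, is an equivalence modulo $p$. For $n>0$, the finitely generated $W$-module $\HH_n(\cO_K/W)$ is torsion, because $K$ is \'etale over $W[1/p]$.
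\end{proof}

\subsection{Log Hochschild homology}
The rest of this section proves Theorem \ref{thm:A} and is not used for Theorem \ref{thm:B}. For a pre-log ring $(R,P)$, Rognes' definition reads
\[
\HH(R,P)=\HH(R)\otimes_{\HH(\Z[P])}\Z[B^{\mathrm{rep}}P],\qquad B^{\mathrm{rep}}P\simeq P\times BP^\gp .
\]
It is unchanged if $P\to R$ is replaced by its logification (\cite[Theorem 8.16]{Ols} and \cite[Theorem 1.1]{BLPO}). For an $\cO_K^\sharp$-algebra, \cite[Proposition 5.4]{BLPO} gives
\begin{equation}\label{eq:rel}
\HH((R,P)/\cO_K^\sharp)\simeq\HH(R,P)\otimes_{\HH(\cO_K^\sharp)}\cO_K .
\end{equation}
If $(R,P)$ is vertical over $\cO_K^\sharp$, then its log structure is trivial on $\Spec R[1/p]$: each stalk there is a group modulo $K^\times$, hence a group. This is all we use about verticality.

\begin{prop}\label{prop:vertical}
Suppose that the log structure of $\Spec(R,P)$ is fine, and trivial on $\Spec R[1/p]$. Then $\HH(R)\to\HH(R,P)$ is an isogeny.
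\end{prop}

\begin{proof}
Write $C(R,P)=\HH(R)\otimes_{\HH(\Z[P])}C(\Z[P],P)$ for the cone, and fix $n$. Cover $\Spec R$ by finitely many affine \'etale $\Spec R'$ with fine charts $Q\to R'$. For one such chart, let $a\in\Z[Q]$ be the product of a finite set of generators of $Q$. Its image is invertible in $R'[1/p]$, so it divides some $p^m$ in $R'$.

The $\Z[Q]$-modules $\HH_j(\Z[Q])$ and $\HH_j(\Z[Q],Q)=\Z[Q]\otimes H_j(BQ^\gp)$ are finitely generated. The map between them is bijective after inverting $a$, since the log structure then becomes trivial. So some $a^c$ kills $\pi_jC(\Z[Q],Q)$ for all $j\le n$.

Let $A$ be a strict Henselization of $R'$ at any point. The maps $P\to A$ and $Q\to A$ have the same logification, and $\HH(A)=A\otimes_R\HH(R)$. Hence
\[
A\otimes_R\pi_nC(R,P)\cong\pi_nC(A,P)\cong\pi_nC(A,Q).
\]
By Lemma \ref{lem:isog}(1) this module is killed by $a^{c(n+1)}$, and so by $p^{mc(n+1)}$. The exponent depends only on $n$ and the chart. Thus one power of $p$ kills $\pi_nC(R,P)$.
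\end{proof}

\begin{thm}\label{thm:logsquare}
Let $(R,P)$ be as in Theorem \ref{thm:A}. Composing \eqref{eq:affine} with the maps induced by $\HH(R)\to\HH((R,P)/\cO_K^\sharp)$ gives a cartesian square.
\end{thm}

\begin{proof}
Proposition \ref{prop:vertical} and Lemma \ref{lem:base} show that $\HH(\cO_K^\sharp)\to\cO_K$ is an isogeny. By \eqref{eq:rel} and Lemma \ref{lem:isog}(2), so is $\HH(R,P)\to\HH((R,P)/\cO_K^\sharp)$. By Proposition \ref{prop:vertical} again, so is $\HH(R)\to\HH((R,P)/\cO_K^\sharp)$. Now apply Lemma \ref{lem:isog}(3) and Theorem \ref{thm:AMMN}(1).
\end{proof}

\section{Crystalline Chern characters}

In this section we recall the objects in Theorem \ref{thm:B}, and rewrite $\rho_\pi\circ\ch_\HK$ as the crystalline Chern character of $X_1$.

\subsection{De Rham cohomology}\label{ss:dR}
For $Y$ semistable, set
\[
R\Gamma_\dR(Y)=R\Gamma(Y,\omega_Y^\bullet)^\wedge_p[1/p],
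\]
and define $\Fil^{\ge i}R\Gamma_\dR(Y)$ in the same way from $\omega_Y^{\ge i}$. If $Y$ is proper, its coherent cohomology is finitely generated and the completion does nothing. We then get $R\Gamma_\dR(Y_K/K)$ with its Hodge filtration.

Give the ideal $p\cO_K$ its usual divided powers. Since $Y$ is log smooth, $R\Gamma(Y_n,\omega^\bullet)$ is naturally the log crystalline cohomology of $Y_1$ over $\cO_K^\sharp/p^n$ \cite[Theorem 6.4]{Kat}. Consequently, whether or not $Y$ is proper, \emph{$H^*_\dR(Y)$ is a functor of the log scheme $Y_1$ over $\cO_K^\sharp/p$.}

\subsection{The Hyodo--Kato map}\label{ss:HK}
Let $S$ be the $p$-completed divided power envelope of $W[t]\to\cO_K/p$, $t\mapsto\pi$. It is the $p$-completion of the free $W$-module on the elements
\[
b_m=t^m/\lfloor m/e\rfloor!\qquad(m\ge0).
\]
It has the log structure $\N\to S$, $1\mapsto t$, and the Frobenius lift $\varphi$ with $\varphi(t)=t^p$. Setting $t=0$ and $t=\pi$ gives maps of log divided power rings from $S$ to $W^0=(W,1\mapsto0)$ and to $\cO_K^\sharp$.

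For each of these three bases $B$, write $H^q(-/B)=(\lim_nH^q_{\crys}(-/(B/p^n)))[1/p]$ for rational log crystalline cohomology. For $X$ proper and semistable we obtain maps
\[
D:=H^q(X_k/W^0)\xleftarrow{\ j_0\ }H^q(X_1/S)\xrightarrow{\ j_\pi\ }H^q(X_1/\cO_K^\sharp)=H^q_\dR(X).
\]
The Hyodo--Kato cohomology $D$ is finite-dimensional over $W[1/p]$. Hyodo and Kato show that $j_0$ has a $W$-linear, $\varphi$-equivariant section $\iota$ which induces an isomorphism $S\otimes_WD\cong H^q(X_1/S)$. By definition,
\[
\rho_\pi=j_\pi\circ\iota,
\]
and its $K$-linear extension is the Hyodo--Kato isomorphism. See \cite[5.1, 5.2]{HK}, \cite[Section 4.4]{Tsu}, or \cite[Section 6]{EY}.

\subsection{Chern classes}\label{ss:chern}
Vector bundles have Chern classes in each of these three theories, namely the images of the crystalline Chern classes of Berthelot--Illusie \cite{BI}. They are natural in the scheme and in the base. They arise from $c_1$ by the projective bundle formula, so the splitting principle applies. Denote the resulting Chern characters by
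\[
\ch_\HK\colon K_0(X_k)\to H^{2*}(X_k/W^0),\qquad
\ch_S\colon K_0(X_1)\to H^{2*}(X_1/S),
\]
\[
\ch_\crys\colon K_0(X_1)\to H^{2*}_\dR(X).
\]
The first is the Hyodo--Kato Chern character. The construction in \cite[Section 3]{BLMP} uses the same $c_1$ and the same formula for the higher classes.

We need two standard properties, which the splitting principle reduces to line bundles.
\begin{enumerate}
\item[(a)] Frobenius acts by $p^i$ on the degree $2i$ part of $\ch_S(x)$. Indeed, Frobenius pulls a line bundle back to its $p$-th power.
\item[(b)] If $\cF$ is a vector bundle on $X$, then $\ch_\crys(\cF_1)=\ch_\dR(\cF_K)$. Indeed, for a line bundle on $X$ with transition functions $u_{\alpha\beta}$, both first Chern classes are represented by $d\log u_{\alpha\beta}$; compare \cite[Section 3]{BO}.
\end{enumerate}

\begin{prop}\label{prop:HK}
For $X$ proper and semistable and $x\in K_0(X_1)$, we have
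\[
\rho_\pi(\ch_\HK(x|_{X_k}))=\ch_\crys(x).
\]
\end{prop}

\begin{proof}
Let $v$ be the degree $2i$ part of $\ch_S(x)$. By naturality, the two sides in degree $2i$ are $j_\pi\iota j_0(v)$ and $j_\pi(v)$. So it suffices to show that $w=v-\iota j_0(v)$ is zero.

We have $\varphi(w)=p^iw$ by (a), and $w\in J\otimes_WD$, where $J=\ker(S\to W)$. Let $\Lambda\subset D$ be the image of integral cohomology, which is a $\varphi$-stable lattice. After scaling $w$, we may assume that $w\in J\otimes_W\Lambda$.

The ideal $J$ is topologically spanned by the $b_m$ with $m\ge1$, and
\[
\varphi^n(b_m)=\frac{\lfloor mp^n/e\rfloor!}{\lfloor m/e\rfloor!}\,b_{mp^n}.
\]
The coefficient is a product of at least $r_n=\lfloor(p^n-1)/e\rfloor$ consecutive integers, so it is divisible by $r_n!$. Therefore
\[
w=p^{-in}\varphi^n(w)\in p^{-in}\,r_n!\,(S\otimes_W\Lambda)\qquad\text{for all }n.
\]
Since $v_p(r_n!)-in\to\infty$ and $S$ is $p$-adically separated, $w=0$.
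\end{proof}

\section{From cyclic homology to de Rham cohomology}

We now replace the bottom row of Theorem \ref{thm:AMMN}(2) by de Rham complexes. No filtration has to be split, because the classical HKR map has bounded denominators.

\begin{const}\label{const:trace}
Let $Y$ be semistable, and choose $\delta$ with $\omega_Y^n=0$ for $n>\delta$. For an affine open $U=\Spec R$ of $Y$, the ring $R$ is flat over $\cO_K$. So $\HH(R/\cO_K)$, with its circle action, is given by the Hochschild mixed complex $(R^{\otimes(\bullet+1)},b,B)$. The formula
\[
\mu(a_0\otimes\dots\otimes a_n)=\frac1{n!}\,a_0\,da_1\wedge\dots\wedge da_n
\]
satisfies $\mu b=0$ and $\mu B=d\mu$ \cite[Section 2.3]{Lod}. It thus defines a natural map to the mixed complex $(\frac1{\delta!}\omega_Y^\bullet(U),0,d)$. The homotopy fixed points and the Tate construction of the target are
\[
\prod_{i\in\Z}\tfrac1{\delta!}\omega_Y^{\ge i}(U)[2i]\qquad\text{and}\qquad\prod_{i\in\Z}\tfrac1{\delta!}\omega_Y^\bullet(U)[2i].
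\]
Precompose $\mu$ with $\HH(R)\to\HH(R/\cO_K)$, take derived global sections over $Y$, complete at $p$, and invert $p$. The products are finite in each degree, so they commute with the last step. We obtain a commutative square
\begin{equation}\label{eq:HKR}
\begin{tikzcd}
\HC^-(Y;\Q_p)\ar[r]\ar[d]&\HP(Y;\Q_p)\ar[d]\\
\prod_{i}\Fil^{\ge i}R\Gamma_\dR(Y)[2i]\ar[r]&\prod_{i}R\Gamma_\dR(Y)[2i],
\end{tikzcd}
\end{equation}
which is independent of $\delta$ and natural in $Y$. Stack it below the square of Theorem \ref{thm:AMMN}(2). On $\pi_0$, the right-hand column gives the \emph{trace}
\[
\tr_Y\colon K_0(Y_1;\Q)\to\bigoplus_{i\ge0}H^{2i}_\dR(Y).
\]
It is natural for $\cO_K$-morphisms of semistable schemes, proper or not.
\end{const}

\begin{thm}\label{thm:square}
For $X$ proper and semistable, there is a natural cartesian square
\[
\begin{tikzcd}
K^\cts(X;\Q)\ar[r]\ar[d]&K(X_k;\Q)\ar[d]\\
\prod_{i\in\Z}\Fil^{\ge i}R\Gamma_\dR(X_K/K)[2i]\ar[r]&\prod_{i\in\Z}R\Gamma_\dR(X_K/K)[2i].
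\end{tikzcd}
\]
Its right vertical map induces $\tr_X$ on $K_0(X_k;\Q)\cong K_0(X_1;\Q)$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:AMMN}, it suffices to show that \eqref{eq:HKR} is cartesian for $X$. Using a finite affine cover and Lemmas \ref{lem:isog}(3) and \ref{lem:base}, we reduce to showing that $\mu$ is an isogeny for each affine open $U=\Spec R$. On $\pi_n$ it is a map
\[
\HH_n(R/\cO_K)=\mathrm{Tor}_n^{R\otimes_{\cO_K}R}(R,R)\to\tfrac1{\delta!}\omega_X^n(U)
\]
of finitely generated $R$-modules. It becomes bijective after inverting $p$, by the HKR theorem for the smooth $K$-algebra $R[1/p]$ \cite[Theorem 3.4.4]{Lod}. Hence a power of $p$ kills its kernel and cokernel.
\end{proof}

\begin{lem}\label{lem:lifted}
If $\cF$ is a vector bundle on a proper semistable scheme $Y$, then $\tr_Y(\cF_1)=\ch_\crys(\cF_1)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:AMMN}(2), $\tr_Y(\cF_1)$ is the image under $\mu$ of the Goodwillie--Jones trace of $\cF$. Both of these maps exist before $p$-completion and commute with restriction to $Y_K$. So $\tr_Y(\cF_1)$ is the image of $\cF_K$ under
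\[
K_0(Y_K)\to\HP_0(Y_K/K)\xrightarrow{\ \mu\ }\bigoplus_iH^{2i}_\dR(Y_K/K).
\]
This composite is the de Rham Chern character. For a smooth affine $K$-scheme, that is the classical comparison with the Chern--Weil construction \cite[Section 8.3]{Lod}. The general case follows by pulling back to a vector bundle torsor with affine total space \cite[Proposition 4.4]{Wei}, which does not change algebraic de Rham cohomology over $K$. We conclude by \ref{ss:chern}(b).
\end{proof}

\section{The trace via a dilatation}

It remains to compute the trace of a bundle which does not lift. The following lemma reduces this to Lemma \ref{lem:lifted}.

\begin{lem}\label{lem:dil}
Let $X$ be semistable, let $q\colon G\to X$ be the Grassmannian of locally free quotients (of all ranks) of a vector bundle $\cV$ on $X$, and let $s\colon X_2\to G_2$ be a section of $q_2$. There is an affine morphism $g\colon X'\to G$ of finite type such that, with $f=qg$,
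\begin{enumerate}
\item $g_1=s_1f_1$, where $s_1\colon X_1\to G_1$ is the reduction of $s$;
\item $f\colon X'\to X$ is smooth;
\item $f_1\colon X'_1\to X_1$ has a section $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cI\subset\cO_G$ be the ideal of the closed subscheme $s_1(X_1)$. It contains $p$. Define $X'$ to be the dilatation
\[
X'=\Spec_G\cA,\qquad\cA=\cO_G[\cI/p]\subset\cO_G[1/p].
\]
Since $\cI\cA=p\cA$, we have $g_1=s_1h$ for some $h\colon X_1'\to X_1$. Composing with $q_1$ gives $h=f_1$, which proves (1).

Each point of $X_k$ has an affine neighborhood $U=\Spec R$ in $X$ on which $\cV$ has a basis, part of which maps to a basis of the quotient classified by $s$. Then $s$ maps $U_2$ into a standard open cell $\Spec R[T_1,\dots,T_m]$ of $G$, and it is given there by $T_j\mapsto a_j\bmod p^2$ for some $a_j\in R$. On this cell,
\[
\cI=(p,\,T_1-a_1,\dots,T_m-a_m),\qquad
\cA=R\Bigl[\frac{T_1-a_1}{p},\dots,\frac{T_m-a_m}{p}\Bigr].
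\]
The latter is a polynomial ring over $R$. By (1), these affine spaces cover the special fiber of $X'$. As $X'_K=G_K$, this proves (2).

The local lift $\tilde s\colon U\to G$ of $s$ given by $T_j\mapsto a_j$ sends $\cI$ into $pR$. It therefore factors through $X'$, by the rule $u/p\mapsto\tilde s^*(u)/p$ for $u\in\cI$. Modulo $p$, this rule depends only on $\tilde s$ modulo $p^2$, that is, only on $s$. So the resulting sections $U_1\to X'_1$ agree on overlaps, which proves (3).
\end{proof}

\begin{prop}\label{prop:compare}
If $X$ is proper and semistable, then $\tr_X=\ch_\crys$ on $K_0(X_1;\Q)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:AMMN}(3) and Section \ref{ss:notation}, the group $K_0(X_1;\Q)$ is spanned by the reductions $\cE_1$ of vector bundles $\cE$ on $X_2$. Write such an $\cE$ as a quotient of a vector bundle $\cV$ on $X$. Let $G$ be the Grassmannian of $\cV$, and let $\cF$ be its universal quotient bundle. Then $\cE=s^*\cF_2$ for a section $s\colon X_2\to G_2$.

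Take $X'$, $f$, $g$ and $\sigma$ from Lemma \ref{lem:dil}, so that
\[
f_1\sigma=\mathrm{id},\qquad g_1\sigma=s_1,\qquad f_1^*\cE_1\cong g_1^*\cF_1 .
\]
The schemes $X'$ and $G$ are semistable, and $G$ is proper. Naturality of the trace for the $\cO_K$-morphisms $f$ and $g$, followed by Lemma \ref{lem:lifted} for $G$, gives
\[
f^*\tr_X(\cE_1)=\tr_{X'}(f_1^*\cE_1)=\tr_{X'}(g_1^*\cF_1)=g^*\tr_G(\cF_1)=g^*\ch_\crys(\cF_1)
\]
in $H^{2*}_\dR(X')$. All log structures here are pulled back from $X$. So $\sigma$ and $s_1$ are morphisms of log schemes, and they act on de Rham cohomology by Section \ref{ss:dR}. Applying $\sigma^*$, we find
\[
\tr_X(\cE_1)=s_1^*\ch_\crys(\cF_1)=\ch_\crys(s_1^*\cF_1)=\ch_\crys(\cE_1).\qedhere
\]
\end{proof}

We can now deduce Theorem \ref{thm:B}.

\begin{thm}\label{thm:main}
Let $X$ be a proper semistable $\cO_K$-scheme. A class $x\in K_0(X_k;\Q)$ lifts to $K_0^\cts(X;\Q)$ if and only if $\rho_\pi(\ch_\HK(x))$ lies in $\bigoplus_{i\ge0}\Fil^{\ge i}H^{2i}_\dR(X_K/K)$.
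\end{thm}

\begin{proof}
Let $\tilde x\in K_0(X_1;\Q)$ be the unique class restricting to $x$. By the Mayer--Vietoris sequence of the square in Theorem \ref{thm:square}, $x$ lifts if and only if $\tr_X(\tilde x)$ lies in the image of
\[
\bigoplus_{i\ge0}H^{2i}(X_K,\Omega_{X_K/K}^{\ge i})\to\bigoplus_{i\ge0}H^{2i}_\dR(X_K/K).
\]
This image is $\bigoplus_i\Fil^{\ge i}H^{2i}_\dR(X_K/K)$. By Propositions \ref{prop:compare} and \ref{prop:HK},
\[
\tr_X(\tilde x)=\ch_\crys(\tilde x)=\rho_\pi(\ch_\HK(x)).\qedhere
\]
\end{proof}

\end{document}
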